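# A short proof that transitive simultaneous conjugacy is subquadratic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brodnik, Malnič and Požar proved that simultaneous conjugacy of two transitive $d$-tuples in $S_n$ can be decided in $O(n^2\log d/\log n+dn\log n)$ time and $O(n^{3/2}+dn)$ space. We give a one-page proof in which a pigeonhole argument replaces their algorithm for compressing words. The proof also improves the time to $O(n^{3/2}+dn\log n)$, in the same space.

## 1. Introduction

In the *transitive simultaneous conjugacy problem* we are given two tuples $(a_1,\dots,a_d)$ and $(b_1,\dots,b_d)$, each generating a transitive subgroup of $S_n$, where $n\ge2$. We must find $\tau\in S_n$ with $b_j=\tau^{-1}a_j\tau$ for all $j$, or report that none exists. As in [1], permutations act on the right and are stored as arrays on a word RAM.

**Previous results.** Fontet [3] and Hoffmann [4] solved the problem in $O(dn^2)$ time. Sridhar [5] proposed an $O(dn\log(dn))$ algorithm, which was shown in [1] to be incorrect. The best general worst-case bound I know of is the main theorem of [1].

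**Theorem A** (Brodnik, Malnič, Požar). *The problem can be solved in $O(n^2\log d/\log n+dn\log n)$ time and $O(n^{3/2}+dn)$ space.*

I know of no other proof of Theorem A. The sequel [2] uses it as a subroutine to treat intransitive tuples. Požar [6] gives bounds in terms of the depth of a Schreier tree, which are nearly linear for small-base groups.

**What is new.** We give a simpler proof of a stronger statement.

**Theorem 1.** *For every integer $s$ with $1\le s\le n$, the problem can be solved deterministically in*
$$O(n^2/s+sn+dn\log n)\ \text{ time and }\ O((s+d)n)\ \text{ space.}$$
*In particular, $s=\lceil\sqrt n\,\rceil$ gives $O(n^{3/2}+dn\log n)$ time and $O(n^{3/2}+dn)$ space.*

Theorem A follows, because $n^{3/2}=O(n^2\log d/\log n)$ for $d\ge2$. For $d=1$ the input consists of two $n$-cycles, and aligning them gives $\tau$ in linear time.

From [1] we keep the idea that a failed attempt to build $\tau$ halves a set $X$ of candidate points. Its cost is governed by $D|X|$, where $D$ is the depth of a spanning tree. The new observation is that this product is easy to make small. We partition the points into distance layers. If there are many layers, one of them is small and serves as $X$. If there are few, then $D$ is small.

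Section 2 contains the whole proof and uses no outside results.

## 2. Proof of Theorem 1

Let $\Omega=A\sqcup B$ consist of two copies of $\{1,\dots,n\}$. Let $g_j$ act as $a_j$ on $A$ and as $b_j$ on $B$. The group $G=\langle g_1,\dots,g_d\rangle$ has orbits $A$ and $B$. A solution is a bijection $f\colon A\to B$ with
$$f(yg_j)=f(y)g_j\qquad\text{for all } y\in A \text{ and all } j. \tag{1}$$
Any map $f\colon A\to B$ satisfying (1) is a bijection, since its image is closed under $G$ and so equals $B$.

Let $Z$ be the centralizer of $G$ in $\operatorname{Sym}(\Omega)$. Call a subset of $\Omega$ *invariant* if $Z$ preserves it. If $f$ is a solution, then $f\cup f^{-1}$ is an element of $Z$ that swaps $A$ and $B$. Hence:

> $(*)$ If a nonempty invariant set misses $A$ or misses $B$, there is no solution.

### Step 1: take the smallest layer

Fix $p\in A$. Run a breadth-first search from $p$ using $g_1,\dots,g_d$, and stop when $s$ points have been found, counting $p$. For each point $y$ found, store as an array an element $t_y\in G$ with $pt_y=y$. To do so, put $t_p=1$, and put $t_z=t_yg_j$ when $z=yg_j$ is first reached.

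Let $S$ consist of the $g_j$, the $t_y$ and their inverses. Let $\Gamma$ be the undirected graph on $\Omega$ that joins $x$ to $xh$ for each $h\in S$. Its components are $A$ and $B$, and $Z$ acts on it by automorphisms.

Call a point *rich* if at least $s$ points lie within distance $1$ of it. The rich points form an invariant set containing $p$. If this set misses $B$, answer "no" by $(*)$.

Otherwise, partition $\Omega$ into nonempty layers $L_0,\dots,L_{\ell-1}$ according to the distance to the nearest rich point. Each layer is invariant. Let $X$ be a smallest layer, so that
$$|X|\le 2n/\ell .$$

Let $T$ be a breadth-first spanning tree of the component $A$ of $\Gamma$, and let $D\ge1$ be its depth. Every point is within distance $\ell-1$ of a rich point, so every ball of radius $\ell$ has at least $s$ points. On a shortest path of length $D$ in $A$, take the points at positions $0,3\ell,6\ell,\dots$. There are more than $D/(3\ell)$ of them, and their balls of radius $\ell$ are disjoint subsets of $A$. Thus $D\le 3\ell n/s$, and
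$$D\,|X|\le 6n^2/s. \tag{2}$$

This step consists of $O(s+d)$ products and inversions of permutations, a count of each point's distinct neighbours, and three breadth-first searches. It takes $O((s+d)n)$ time and space.

### Step 2: halve it

Repeat the following round, throughout which $X$ is a nonempty invariant set.

If $X$ misses $A$ or $B$, answer "no" by $(*)$. Otherwise choose $v\in X\cap A$ and $w\in X\cap B$. For $y\in A$, let $u_y$ be the word over $S$ read along the path in $T$ from $v$ to $y$. It has length at most $2D$, and $vu_y=y$. Define
$$f(y)=wu_y .$$
One traversal of $T$ from $v$ computes $f$, with one array lookup per edge. If $f$ satisfies (1), output it.

Otherwise we find $y$ and $j$ with $f(z)\ne f(y)g_j$, where $z=yg_j$. The word
$$h=u_y\,g_j\,u_z^{-1}$$
has length at most $4D+1$ and fixes $v$. It moves $w$, because
$$wh=f(y)g_ju_z^{-1}\ne f(z)u_z^{-1}=w .$$
Apply $h$ letter by letter to each point of $X$, and so split $X$ into its fixed points and its moved points. Both parts are nonempty. Both are invariant, since $h$ commutes with every element of $Z$. Replace $X$ by the smaller part.

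A round takes $O(dn+D|X|)$ time and $O(n)$ working space. Since $|X|$ at least halves and stays positive, the algorithm gives an answer within $O(\log n)$ rounds. By (2), the terms $D|X|$ sum to at most $12n^2/s$. Step 2 therefore takes $O(dn\log n+n^2/s)$ time. Adding the cost of Step 1 proves the theorem. ∎

## 3. Comparison with the original proof

The proof in [1, Sections 2–4] has three components that are no longer needed.

1. **Word compression.** The subquadratic bound in [1] comes from a separate algorithm for evaluating long words. In every round it repeatedly squares the alphabet, pads and recodes the word, and stops at a depth tuned to $d$ and the word length. Here no word is ever recoded. Step 1 runs once, and inequality (2) makes plain evaluation fast enough. This also explains the better bound: tabulating all short words spends about $d^k$ products to save a factor $k$, whereas Step 1 spends $s$ products to save a factor of order $s$.

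2. **Labelled partitions.** The proof in [1] tracks cells in two digraphs, using vertex invariants, compatible partitions and comparisons of cell sizes. Here there is one invariant set, and $(*)$ is the only reason for rejection.

3. **The two-stage test of a pair of points.** The test in [1] grows a second spanning tree and checks it for collisions before checking the remaining arcs. Here (1) already forces bijectivity, so there is one test and one kind of failure.

The count of disjoint balls in Step 1 is the classical argument that bounds the diameter of a graph by its order and minimum degree; see [7].

## 4. Supplement: nearly linear time

This section is not needed for Theorem A or Theorem 1. It shows that the layer argument gives nearly linear time when combined with the doubling idea behind the cubes of Babai and Szemerédi [8] and the shallow Schreier trees of [9].

**Theorem 2.** *The problem can be solved deterministically in $O((d+\log n)\,n\log^2 n)$ time and $O((d+\log n)\,n)$ space.*

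*Proof.* Let $H\supseteq G$ be the group of permutations of $\Omega$ that preserve $A$ and $B$ and commute with every element of $Z$. A round of Step 2 remains valid when the labels of the tree lie in $H$.

Start with $X=\Omega$. We describe a phase that either solves the problem or finds a nonempty invariant set of size at most $|X|/2$. For the latter it suffices to *split* $X$, that is, to find a nonempty proper invariant subset. There will be $O(\log n)$ phases.

If $X$ misses $A$ or $B$, answer "no". Otherwise set $S=\{g_1^{\pm1},\dots,g_d^{\pm1}\}$, and define $\Gamma$ from $S$ as before. If a nonempty distance layer around $X$ has at most $|X|/2$ points, return that layer. If not, there are fewer than $4n/|X|$ layers, so every point is within distance $r=\lceil4n/|X|\rceil$ of $X$. This remains true when $S$ is enlarged.

Fix $v\in X\cap A$, and write $N(x,\rho)$ for the ball of radius $\rho$ about $x$ in the current graph. For $\rho=r,r+1,\dots$, compute a breadth-first tree of $A$ rooted at $v$, with path words $u_y$. If its depth is at most $3\rho$, end the phase with one round of Step 2.

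Otherwise some point is at distance $3\rho+1$ from $v$. A point of $X$ lies within distance $r\le\rho$ of it. So we can choose $w\in X$ with $2\rho<\operatorname{dist}(v,w)\le4\rho+1$. There are three cases.

* If $wu_y=wu_z$ for distinct $y,z\in N(v,\rho)$, then $u_yu_z^{-1}$ fixes $w$ and moves $v$. Its fixed points in $X$ split $X$.

* If $Xu_w\ne X$, then $\{x\in X: xu_w\in X\}$ is invariant, proper and contains $v$. It splits $X$.

* If neither holds, then $y\mapsto wu_y$ injects $N(v,\rho)$ into the disjoint ball $N(w,\rho)$. The permutation that agrees with $u_w$ on $X$ and fixes all other points lies in $H$. Add it and its inverse to $S$. Now $v$ is adjacent to $w$, so the new ball $N(v,\rho+1)$ is at least twice as large as the old ball $N(v,\rho)$. Continue with $\rho+1$.

The third case occurs at most $\log_2 n$ times in a phase. Hence $|S|=O(d+\log n)$ and $\rho\le r+\log_2n$. Evaluating a word of length $O(\rho)$ on $X$ therefore costs $O(n\log n)$. All the values $wu_y$, and a collision if there is one, are found by one traversal of the tree. So each of the $O(\log n)$ iterations of a phase takes $O((d+\log n)n)$ time. The space is dominated by the arrays in $S$. ∎
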